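# Recurrent and escaping vectors of Lipschitz operators: a zero–one law and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tapia-García proved that the linearization of a Lipschitz map is never wild, and asked three questions about its recurrent and escaping vectors. We strengthen his theorem and answer all three questions. The set of recurrent vectors is always either nowhere dense or residual, and a metric condition decides which. On the other hand, there is a Lipschitz operator for which every vector outside a closed hyperplane is recurrent, while a dense subset of that hyperplane escapes to infinity.

## 1. Introduction

Let $(M,d)$ be a complete metric space with base point $0$ and at least two points. Let $\mathcal F(M)$ be its real Lipschitz-free space. A Lipschitz map $f:M\to M$ induces an operator $T$ on $\mathcal F(M)$ by
$$T\delta(x)=\delta(f(x))-\delta(f(0)).$$
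When $f(0)=0$, this is the usual *Lipschitz operator* $\widehat f$. Put
$$R_T=\{w:\liminf_n\|T^nw-w\|=0\},\qquad A_T=\{w:\|T^nw\|\to\infty\}.$$
The operator is *recurrent* if $R_T$ is dense. It is *wild* if $R_T$ and $A_T$ partition the space and both have nonempty interior.

### Known results

Augé [1] constructed wild operators on every separable infinite-dimensional Banach space. For $f(0)=0$, Tapia-García [8, Theorems 1.3–1.5] proved the following.

* $T$ is never wild.
* If $\operatorname{int}R_T\ne\emptyset$, then $R_T$ is dense. If moreover $M$ is an interval or has countably many non-isolated points, then $R_T=\mathcal F(M)$.
* $A_T$ is dense if it contains a finitely supported vector, in particular if it has nonempty interior. It is empty or dense if $M$ is bounded, is an interval, or has bounded components of which each ball meets only finitely many (for example $M\subset\mathbb Z^d$).

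Coine, Kaufmann, Petitjean and Tapia-García [3] recently extended the first statement to all Lipschitz maps $f$. Hypercyclicity of $\widehat f$ was characterized, under assumptions on $M$, in [2].

The following questions are posed in [8, Section 7]. To my knowledge they have remained open.

1. Does $\operatorname{int}R_{\widehat f}\neq\emptyset$ imply $R_{\widehat f}=\mathcal F(M)$?
2. Is $A_{\widehat f}$ always empty or dense?
3. Can recurrent Lipschitz operators be characterized?

### New results

Let $d_n$ be the largest pseudometric on $M$ satisfying $d_n\le d$ and $d_n(f^np,f^nq)\le d(p,q)$ for all $p,q$. Thus $d_n$ is the infimal cost of a chain in which a step from $p$ to $q$, or from $f^np$ to $f^nq$, costs $d(p,q)$. Set
$$\kappa_n(x)=\min\{d_n(x,f^nx)+d_n(0,f^n0),\ d_n(x,0)+d_n(f^nx,f^n0)\}.$$
If $f(0)=0$, then simply $\kappa_n(x)=d_n(x,f^nx)$.

**Theorem A.** *For every $M$ and every Lipschitz map $f$, the following are equivalent.*

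1. *$R_T$ is somewhere dense.*
2. *$\liminf_n\max_{x\in F}\kappa_n(x)=0$ for every nonempty finite $F\subset M$.*
3. *The recurrent vectors of every finite direct sum $T\oplus\dots\oplus T$, including $T$ itself, form a dense $G_\delta$ set.*

*Consequently, $R_T$ is nowhere dense or $A_T$ is meagre.*

The last assertion strengthens the non-wildness theorems of [8] and [3], and the equivalence answers Question 3. For general operators, recurrence of $T$ does not imply recurrence of $T\oplus T$ [7].

Questions 1 and 2 have negative answers, given by a single example.

**Theorem B.** *There are a complete separable pointed metric space $M$, a Lipschitz map $f$ with $f(0)=0$, and a closed hyperplane $H\subset\mathcal F(M)$ such that*
$$\operatorname{int}R_{\widehat f}=\mathcal F(M)\setminus H,\qquad \overline{A_{\widehat f}}=H.$$

So the partial positive answers in [8] need some hypothesis. We also extend those answers.

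**Theorem C.** *Let $M$ and $f$ be arbitrary.*

1. *If $\operatorname{int}A_T\neq\emptyset$, then $A_T$ is residual.*
2. *If $A_T$ contains a limit of finitely supported vectors whose coefficients have uniformly bounded $\ell_1$-norm, then $A_T$ is dense. In particular, $A_T$ is empty or dense whenever $M$ is uniformly discrete.*

**Theorem D.** *Let $f(0)=0$ and $\operatorname{int}R_T\ne\emptyset$. Then $R_T=\mathcal F(M)$ in each of the following cases:*

1. *the non-isolated points of $M$ form a $\sigma$-compact totally disconnected set;*
2. *$M$ is locally compact and totally disconnected;*
3. *$M$ is any closed subset of $\mathbb R$.*

The use of rationally independent coefficients below comes from [8]. Rotations with rapidly increasing periods, one ingredient of Theorem B, go back to Edelstein [5] and are also used in [1].

## 2. A comparison lemma and the proof of Theorem A

For a finitely supported $u=\sum a_x\delta(x)$, a set $B\subset M$ and a pseudometric $\pi$ on $M$, put
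$$u[B]=\sum a_x\big(1_B(x)-1_B(0)\big),$$
$$\|u\|_\pi=\sup\{\langle\varphi,u\rangle:\ \varphi(0)=0,\ \varphi\text{ is 1-Lipschitz for }\pi\}.$$
Kantorovich–Rubinstein duality and Birkhoff's theorem on doubly stochastic matrices (see [9]) give the classical formula
$$\Big\|\sum_{j=1}^r(\delta(x_j)-\delta(y_j))\Big\|_\pi=\min_{\sigma\in S_r}\sum_{j=1}^r\pi(x_j,y_{\sigma(j)}).\tag{1}$$

**Lemma 1.** *Let $u,w$ be finitely supported, with $|w[B]|\le K|u[B]|$ for all $B\subset M$. Then $\|w\|_\pi\le K\|u\|_\pi$ for every pseudometric $\pi$.*

*Proof.* Let $\varphi$ be 1-Lipschitz for $\pi$, with $\varphi(0)=0$. Put $B_s=\{\varphi>s\}$ and $\psi(x)=\int_0^{\varphi(x)}\operatorname{sgn}u[B_s]\,ds$. Then $\psi$ is 1-Lipschitz for $\pi$, $\psi(0)=0$, and
$$\langle\varphi,w\rangle=\int_{\mathbb R}w[B_s]\,ds\le K\int_{\mathbb R}|u[B_s]|\,ds=K\langle\psi,u\rangle.\qquad\square$$

Call $u=\sum_{x\in S}a_x\delta(x)$, with $S\subset M\setminus\{0\}$ finite and nonempty, *generic* if the $a_x$ are rationally independent. The generic vectors whose support contains a given finite subset of $M\setminus\{0\}$ are dense.

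For generic $u$ we have $(T^nu-u)[B]=\sum a_x\epsilon_x$, where $\epsilon_x=(T^n\delta(x)-\delta(x))[B]\in\{0,\pm1,\pm2\}$. Unless all $\epsilon_x$ vanish, the modulus of this sum is at least a positive constant depending only on $u$. By Lemma 1 there is $K_u$ such that, for all $n$ and $\pi$,
$$\max_{x\in S}\|T^n\delta(x)-\delta(x)\|_\pi\le K_u\|T^nu-u\|_\pi.\tag{2}$$

**Proof of Theorem A.** A function $\varphi$ is 1-Lipschitz for $d_n$ exactly when both $\varphi$ and $\varphi\circ f^n$ are 1-Lipschitz for $d$. Hence, by Hahn–Banach, every finitely supported $u$ satisfies
$$\|u\|_{d_n}=\inf\{\|v\|+\|v'\|:\ u=v+T^nv',\ v,v'\in\mathcal F(M)\}.\tag{3}$$
By (1), $\kappa_n(x)=\|T^n\delta(x)-\delta(x)\|_{d_n}$.

*1 implies 2.* Choose a generic $u\in\overline{R_T}$ whose support contains $F\setminus\{0\}$. For $w\in R_T$, write $T^nu-u=(T^nw-u)+T^n(u-w)$. By (3),
$$\liminf_n\|T^nu-u\|_{d_n}\le2\|u-w\|.$$
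So this lower limit is zero. Now apply (2) with $\pi=d_n$.

*2 implies 3.* Let $u_1,\dots,u_r$ be finitely supported and let $\eta>0$. By condition 2 and (3), there are arbitrarily large $n$ such that, for all $i$,
$$T^nu_i-u_i=v_i+T^nv_i',\qquad \|v_i\|+\|v_i'\|<\eta.$$
The vector $w_i=u_i-v_i'$ is within $\eta$ of $u_i$, and $T^nw_i-w_i=v_i+v_i'$. Thus each open set
$$\{(w_i)_{i\le r}:\ \max_i\|T^nw_i-w_i\|<1/j\text{ for some }n\ge j\}$$
is dense. Baire's theorem gives condition 3.

Clearly 3 implies 1. The last assertion follows from $A_T\cap R_T=\emptyset$. $\square$

## 3. Proof of Theorem C

By McShane's extension theorem, $\|u\|_\pi=\|T^nu\|$ when $\pi(x,y)=d(f^nx,f^ny)$.

**Part 1.** Let $\Gamma$ be the additive group generated by $\delta(M)$. Rational combinations of the $\delta(x)$ are dense, and $A_T$ is invariant under nonzero scalars. So $A_T$ contains an open ball $U$ centred at a point of $\Gamma$.

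Let $O$ be a nonempty open set, and take a finitely supported $u\in O$. Choose $s>0$ so that $u+sU\subset O$ and none of the finitely many nonzero values $u[B]$ lies in $s\mathbb Z$. If $z\in\Gamma$ and $u[B]\neq0$, then $|(u+sz)[B]|$ is at least a positive constant independent of $z$ and $B$. It follows that $|z[B]|\le K|(u+sz)[B]|$ for all $B$ and all $z\in\Gamma$, with $K=K(u,s)$. By Lemma 1,
$$\|z\|_\pi\le K\|u+sz\|_\pi\qquad\text{for all }z\in\Gamma\text{ and all }\pi.\tag{4}$$

Fix $C>0$. The Baire space $\overline\Gamma\cap U$ is covered by the closed sets $\{w:\|T^nw\|\ge C\text{ for all }n\ge N\}$. So there are $z\in\Gamma\cap U$, $r>0$ and $N$ such that
$$\|T^nz'\|\ge C\quad\text{whenever } n\ge N,\ z'\in\Gamma,\ \|z'-z\|<r.\tag{5}$$

Let $\pi_n$ be the chain pseudometric with step cost $\min\{(C/r)d(x,y),\,d(f^nx,f^ny)\}$. We claim that $\|z\|_{\pi_n}\ge C$ for $n\ge N$. Otherwise, apply (1) to $z$, join the matched points by almost optimal chains, and sort the steps according to which term attains the minimum. This gives $z=z_1+z_2$ with $z_1,z_2\in\Gamma$ and $(C/r)\|z_1\|+\|T^nz_2\|<C$. That contradicts (5).

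For $n\ge N$ and finitely supported $w$, (4) now gives
$$C/K\le\|u+sz\|_{\pi_n}\le (C/r)\|u+sz-w\|+\|T^nw\|.$$
By density this holds for every $w$. Hence $\liminf_n\|T^nw\|\ge C/(2K)$ on a neighbourhood of $u+sz\in O$. Since $K$ does not depend on $C$, each set $\{w:\liminf_n\|T^nw\|\ge j\}$ has dense interior. The intersection of these sets is $A_T$.

**Part 2.** Let $\mu=\lim v_j\in A_T$ be as in the statement. The numbers $v_j[B]$ are uniformly bounded. If $u$ is finitely supported and $s>0$ is small enough, then $|sv_j[B]|\le|(u+sv_j)[B]|$ for all $j$ and $B$. Lemma 1 gives $s\|T^nv_j\|\le\|T^n(u+sv_j)\|$. Letting $j\to\infty$, we get $u+s\mu\in A_T$. So $A_T$ is dense.

If distinct points of $M$ are at distance at least $\theta>0$, then $\sum_{x\ne0}|a_x|\le(2/\theta)\|\sum a_x\delta(x)\|$. So every vector is a limit of the required kind. $\square$

## 4. Proof of Theorem D

The proof adapts two known facts: weakly rigid zero-dimensional compact systems are distal (see [4]), and distal points are product recurrent [6].

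Apply (2), with $\pi=d$, to generic vectors in $\operatorname{int}R_T$. It follows that every point of $M\times M$ is recurrent for $f\times f$. In particular $f$ is injective. Fix $x\in M$, and let $Z$ be the closure of its orbit.

*Step 1: $Z$ is $\sigma$-compact and totally disconnected.* In cases 1 and 2 this follows from the separability of $Z$. In case 3, suppose that $Z$ has a nondegenerate component $C$. Some point $y$ of the orbit lies in the interior of $C$. Since $y$ is recurrent, $f^p(C)\subset C$ for some $p\ge1$. Then $f^{2p}$ is increasing on $C$. The point $y$ is also recurrent for $f^{2p}$, so $f^{2p}y=y$. Thus $Z$ is finite, a contradiction.

*Step 2: $Z$ is compact.* By Baire's theorem and Step 1, $Z$ has a nonempty compact relatively open subset $U$. On a compact open set of recurrent points, the first return time is bounded, say by $r$. So the orbit of $x$ eventually stays in the compact set $\bigcup_{j\le r}f^j(U)$.

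*Step 3: if $y\in Z\setminus\{x\}$, the orbit closure of $(x,y)$ misses the diagonal.* Take a clopen neighbourhood $U'$ of $(x,y)$ in $Z\times Z$ that misses the diagonal. First return times to $U'$ are bounded by some $r'$. So the orbit lies in the closed set $\bigcup_{j\le r'}(f\times f)^{-j}(U')$, which misses the diagonal.

Now let $w\in R_T$. The free ultrafilters $\mathcal U$ with $\lim_{\mathcal U}T^nw=w$ form a nonempty closed subsemigroup of $\beta\mathbb N$. By the Ellis–Numakura lemma, it contains an idempotent $\mathcal U$.

For $x\in M$, the limit $y=\lim_{\mathcal U}f^nx$ exists by Step 2. Idempotence gives $\lim_{\mathcal U}f^ny=y$, so $y=x$ by Step 3. Consequently $w+u\in R_T$ for every finitely supported $u$. These $u$ are dense and $R_T$ has nonempty interior, so $R_T=\mathcal F(M)$. $\square$

## 5. Proof of Theorem B

The space will come from a weighted graph built in stages. At each stage, the escaping vector $\mu$ is spread evenly over many short edges called dipoles.

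Consider a vector $w\notin H$. If $w$ is very small on a quarter of the dipoles, there is a time at which those dipoles are stretched and $w$ returns. Otherwise, there is a time at which the dipole part of $w$ cancels the displacement of the rest of $w$. At both kinds of time, the iterate of $\mu$ is large.

### 5.1. An algebraic lemma

Fix integers $k\ge2$ and $N\ge1$, and a nonempty finite set $F$. Put
$$\rho=\sqrt k,\qquad b=\lceil N\log_2k\rceil,\qquad \beta(s)=k^{-1/2}2^{\max(s,0)/N}\quad(-b\le s<b).$$
Then $b\ge N$ and $k^{-1/2}\le\beta\le\rho$. For $j\ge0$,
$$2^{j/N}\beta(s)\ge\begin{cases}\beta(s+j)&\text{if }s+j<b,\\ \rho&\text{if }s+j\ge b.\end{cases}\tag{6}$$

Let $W=z^{-b}\mathbb R[z]/z^b\mathbb R[z]$. Its elements are sums $\xi=\sum_{s=-b}^{b-1}\xi[s]z^s$. Polynomials act on $W$ by multiplication, with powers $z^s$, $s\ge b$, discarded. Write $\|\cdot\|_1$ for the $\ell_1$-norm of the coefficients. For $\xi\in W$ and a polynomial $g$, set
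$$\nu(\xi)=\rho\Big|\sum_s\xi[s]\Big|+\sum_s\beta(s)|\xi[s]|,\qquad \|g\|_*=\sum_r2^{r/N}|g[r]|.$$
By (6), $\nu(z^j\xi)\le2\cdot2^{j/N}\nu(\xi)$. Thus
$$\nu(g\xi)\le2\|g\|_*\,\nu(\xi),\qquad \nu(\xi)\le2\rho\|\xi\|_1.\tag{7}$$
Define the compact set
$$\mathcal G=\Big\{g:\ \deg g<2b,\ \ \|g\|_*\le 1/k,\ \ \sum_{r<b}|g[r]|\ge k^{-3}\Big\}.$$

Given $\varepsilon>0$ and a positive multiple $m$ of $4$, we define two kinds of *patterns*.

* A *return pattern* is a set $I\subset\{1,\dots,m\}$ with $|I|=m/4$.
* A *cancelling pattern* is a set $I\subset\{1,\dots,m\}$ with $|I|\le m/4$, together with triples $(y_i,s_i,\sigma_i)\in F\times\{-b,\dots,b-1\}\times\{\pm1\}$ for $i\in I$, such that
$$\xi=\frac1{m\varepsilon}\sum_{i\in I}\sigma_iz^{s_i}\quad\text{satisfies}\quad\nu(z^r\xi)\ge \frac{k^{3/2}}4\quad(0\le r<b).\tag{8}$$

There are finitely many patterns.

**Lemma 2.** *For every sufficiently small $\varepsilon>0$ there is $m$ with the following property. Let $g_1,\dots,g_m$ be polynomials, at least $m/4$ of which lie in $\mathcal G$. Let $(v_y)_{y\in F}$ be reals with $\sum v_y=1$ and $\sum|v_y|\le k$. Then there is a cancelling pattern such that*
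$$E_y=\frac1{m\varepsilon}\sum_{i\in I,\ y_i=y}\sigma_iz^{s_i}g_i\in W\quad\text{satisfies}\quad\sum_{y\in F}\|E_y-v_yz^0\|_1\le\frac1k.\tag{9}$$

*Proof.* Each $g\in\mathcal G$ vanishes to order less than $b$ at $0$. Truncating the Laurent series of $1/g$ gives $\gamma_g\in W$ with $g\gamma_g=z^0$. Cover $\mathcal G$ by finitely many, say $K$, sets of the form
$$\{g':\ \|g'-g\|_1\|\gamma_g\|_1<1/(2k^2)\},\qquad g\in\mathcal G.$$
Let $G$ be the largest of the corresponding norms $\|\gamma_g\|_1$. Take any $\varepsilon\le1/(4KkG)$, and then $m$ with $2b|F|/(m\varepsilon)\le1/(4k)$.

One of the covering sets, with centre $g$, contains $g_i$ for at least $m/(4K)$ indices $i$. Write $\gamma=\gamma_g$. For each $(y,s)$, give the triple $(y,s,\operatorname{sgn}(v_y\gamma[s]))$ to $\lfloor m\varepsilon|v_y\gamma[s]|\rfloor$ of these indices, using no index twice. This is possible because the set $I$ of indices used satisfies
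$$|I|\le m\varepsilon k\|\gamma\|_1\le m/(4K).$$

Put $\xi_y=(m\varepsilon)^{-1}\sum_{y_i=y}\sigma_iz^{s_i}$. The rounding errors give $\sum_y\|\xi_y-v_y\gamma\|_1\le1/(4k)$. Therefore
$$\sum_y\|E_y-v_yz^0\|_1\le\frac1{m\varepsilon}\sum_{i\in I}\|g_i-g\|_1+\frac{\|g\|_1}{4k}\le\frac1k.$$

It remains to check (8). For $0\le r<b$, (7) gives
$$\rho\le\nu(z^r)=\nu(gz^r\gamma)\le(2/k)\,\nu(z^r\gamma).$$
Since $\sum v_y=1$, we have $\|\xi-\gamma\|_1\le1/(4k)$. Hence $\nu(z^r\xi)\ge k^{3/2}/2-\rho/(2k)\ge k^{3/2}/4$. $\square$

### 5.2. The space and the map

**Vertices.** The vertices are the base point $0$ and the symbols
$$o_k(t)\quad(k\ge1),\qquad p_{k,i}(t),\ q_{k,i}(t)\quad(k\ge2,\ 1\le i\le m_k),$$
with $t\in\mathbb Z$. We call $k$ the *stage* and $t$ the *time* of the vertex. Let $V_k$ be the set of vertices of stages $1,\dots,k$. The map $f$ fixes $0$ and increases the time of every other vertex by $1$.

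**Parameters.** Put $\rho_k=\sqrt k$ and $N_2=\varepsilon_1=D_1=P_1=1$. For $k=2,3,\dots$ make the following choices in order. The numbers $J_k,Q_k,L_k,D_k,P_k$ are positive integers.

1. Let $F_k$ be the finite set of vertices in $V_{k-1}$ with time in $[-N_k,N_k]$. Apply §5.1 to $(k,N_k,F_k)$, obtaining $b_k$ and $\beta_k$. Choose $J_k\ge2b_k$ so large that $\varepsilon_k=\rho_k2^{-J_k/N_k}$ is at most $\varepsilon_{k-1}$ and is small enough for Lemma 2. Take $m_k$ from that lemma.
2. Choose a multiple $Q_k$ of $2P_{k-1}$ with $Q_k\ge8(N_k+b_k+D_{k-1})$ and $Q_k\ge\rho_kN_k/\varepsilon_{k-1}$.
3. Choose a large $L_k\ge D_{k-1}$, and assign a time $n$ to each pattern, so that the *windows* $[n,n+2J_k)$ are disjoint subsets of $[L_k,2L_k)$. We require $n\equiv0\pmod{Q_k}$ for return patterns, and $n\equiv Q_k/2+D_{k-1}\pmod{Q_k}$ for cancelling patterns. Put $N_{k+1}=3L_k$. This determines $b_{k+1}$.
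4. Choose $D_k\ge\max(4L_k,2b_{k+1})$ with $D_k\equiv D_{k-1}\pmod{P_{k-1}}$. Choose a multiple $P_k$ of $Q_k$ with $P_k\ge(J_k+1)D_k$.

We omit the index $k$ when the stage is clear. Note that $k^2\varepsilon\le\rho$ and $L\ge2J\ge N+b$.

For $t\in\mathbb Z$ and $k\ge1$, put
$$|t|_k=\sup_{j>k}\rho_j\operatorname{dist}(t/Q_j,\mathbb Z).$$
This is finite, and positive for $t\neq0$. By choice 2,
$$|t|\le N_{k+1}\ \Longrightarrow\ |t|_k\le\varepsilon_k\ \text{ and }\ |t|_1\le\rho_k.\tag{10}$$
If $n$ is the time of a pattern of stage $k$ and $j<k$, then
$$\begin{aligned}&P_j\mid n\ \text{ and }\ |n|_j=|n|_k\le\varepsilon_k&&\text{for a return pattern},\\ &n\equiv D_j\pmod{P_j}&&\text{for a cancelling pattern}.\end{aligned}\tag{11}$$

**Heights.** Fix a stage $k\ge2$. For each pattern define
$$\tau_i=\begin{cases}0&i\notin I,\\ b&i\in I,\text{ return pattern},\\ b-s_i&i\in I,\text{ cancelling pattern}.\end{cases}$$
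Thus $0\le\tau_i\le2b\le J$. We define $P$-periodic functions $h_i:\mathbb Z\to[\varepsilon,\rho]$. On the window of a pattern with time $n$, for $0\le r<2J$, put
$$h_i(n+r)=\begin{cases}k^2\varepsilon&r<\tau_i,\text{ return pattern},\\ \rho&r<\tau_i,\text{ cancelling pattern},\\ \min\{\rho,\ k\varepsilon2^{(r-\tau_i)/N}\}&r\ge\tau_i.\end{cases}$$
At the other points of $[0,P)$, put
$$h_i(t)=\begin{cases}\rho&0\le t<2L,\\ k^2\varepsilon&2L\le t<D,\\ \min\{\rho,\ \varepsilon2^{t/D}\}&D\le t<P.\end{cases}$$

**Labels.** Consider a cancelling pattern with time $n$, an index $i\in I$, and $0\le r<\tau_i$. If $\sigma_i=1$, give $p_i(n+r)$ the label $(n,y_i,s_i+r,0)$ and give $q_i(n+r)$ the label $(n,y_i,s_i+r,1)$. If $\sigma_i=-1$, interchange these two labels. No other vertices are labelled. The *anchor* of a vertex labelled $(n,y,s,\iota)$ is the vertex $f^{s+\iota n}y\in V_{k-1}$.

**Edges.** The *root edge* joins $o_1(0)$ to $0$ and has length $1$.

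The *invariant edges* join:

* $o_k(t)$ to $o_k(t')$, for $t\neq t'$, with length $|t-t'|_k$;
* $o_k(t)$ to $o_1(t)$, for $k\ge2$, with length $\rho_k$;
* $p_{k,i}(t)$ to $p_{k,i}(t')$, and $q_{k,i}(t)$ to $q_{k,i}(t')$, for distinct $t\equiv t'\pmod{P_k}$, with length $|t-t'|_k$.

The *special edges of stage $k\ge2$* are:

* *stems*, joining each of $p_i(t)$ and $q_i(t)$ to $o_k(t)$, with length $h_i(t)$, for $t\in\mathbb Z$;
* *dipoles* $(i,r)$, joining $p_i(r)$ to $q_i(r)$, with length $\varepsilon2^{r/N}$, for $0\le r<J$;
* *ties*, joining any two vertices with the same label, with length $k\varepsilon$;
* *bridges*, joining each vertex labelled $(n,y,s,\iota)$ to its anchor, with length $\beta(s)$.

Each special edge of stage $k$ has length at least $\varepsilon_k$, and the times of its ends differ by at most $N_{k+1}$. Both ends of a bridge of stage $k$ lie in $F_{k+1}$.

Write $\ell(e)$ for the length of an edge $e$. Let $d$ be the path pseudometric of this countable connected graph, and let $M$ be the completion of its metric quotient.

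Two distance bounds follow from (10). If $a,a'\in V_k$ have times $t,t'$ with $|t-t'|\le N_{k+1}$, then
$$d(a,a')\le5\rho_k.\tag{12}$$
If moreover both are $p$- or $q$-vertices of stage $k$, with indices $i$ and $i'$, then
$$d(a,a')\le h_i(t)+h_{i'}(t')+\varepsilon_k.\tag{13}$$
The last term can be omitted when $t=t'$.

### 5.3. How the edges are stretched

**Lemma 3.** *At every stage $k\ge2$, for all $i$ and $t$:*

* *(a) $h_i(t+j)\le2h_i(t)$ for $0\le j\le N$;*
* *(b) $h_i(t+n)\le kh_i(t)$ for $L\le n\le2L$;*
* *(c) $h_i(t+D)\le4h_i(t)$.*

*Proof.* We may assume $0\le t<P$ and $h_i(t)<\rho$, so that $t\ge L$.

If $t\ge D$, then $t<JD$, so $t+D<P$. Hence $h_i(t+j)\le2h_i(t)$ for all $0\le j\le D$, which gives all three claims.

Now let $L\le t<D$, so that $h_i(t)\ge k\varepsilon$. We have $h_i\le4\varepsilon$ on $[D,2D)$ and $h_i\le k^2\varepsilon$ on $[2L,2D)$. This gives (b) and (c), and also (a) when $t\ge2L$.

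It remains to prove (a) for $t=n+r$ in a window, where we may assume $h_i(t)<\rho/2$. If $r<\tau_i$, the pattern is a return pattern, and $h_i(t+j)\le\max(k^2\varepsilon,2k\varepsilon)=h_i(t)$. If $r\ge\tau_i$, then $r-\tau_i<J-N$. So $t+j$ lies in the same window, and the defining formula gives (a). $\square$

For an edge $e$ with ends $a,a'$, put $S_n(e)=d(f^na,f^na')/\ell(e)$. For invariant edges, $S_n(e)\le1$ for all $n$.

**Lemma 4.**

* *(a) If $e$ is a special edge of stage $k$ and $0\le j\le N_k$, then $S_j(e)\le10$.*

*Now let $n$ be the time of a pattern of stage $k$.*

* *(b) $S_n(e)\le10$, unless $e$ is the root edge, a special edge of stage $k$, or a bridge of an earlier stage.*
* *(c) $S_n(e)\le5k$ for every special edge of stage $k$, except the dipoles $(i,r)$ with $r<\tau_i$.*

*Proof.* (a) For stems, use Lemma 3(a).

A dipole with $r+j<J$, or a bridge with $s+j<b$, is mapped to an edge of the same kind and at most twice as long. The other dipoles and bridges have length at least $\rho/2$, by the definition of $\varepsilon$ and by (6). For these, (12) applies.

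A tie with $s+j<b$ is mapped to a tie. If $s+j\ge b$, both image vertices have stems of length at most $2k\varepsilon$, because $r+j-\tau_i=s+j-b<N$. Then (13) gives $S_j(e)\le5$.

(b) Special edges of later stages are covered by (a), since $n\le N_{k+1}$. Let $e$ be a stem, dipole or tie of stage $j<k$, and use (11).

For a return pattern, $f^n$ moves each end of $e$ by at most $\varepsilon_k\le\ell(e)$. So $S_n(e)\le3$.

For a cancelling pattern, stems are covered by Lemma 3(c). The ends of a dipole or tie have times in $[0,D_j)$, so their images have stems of length at most $4\varepsilon_j$. By (13), $S_n(e)\le9$.

(c) For stems use Lemma 3(b). For bridges use (12) and $\beta\ge k^{-1/2}$. The ends of a tie are mapped to times in $[2L,D)$, where they are at distance at most $3k^2\varepsilon$ by (13). Finally, for a dipole $(i,r)$ with $r\ge\tau_i$, the images are at distance at most $2h_i(n+r)\le2k\varepsilon2^{r/N}$. $\square$

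The root edge has $S_1\le1+|1|_1\le2$. So $S_1\le10$ on all edges, and $f$ induces a $10$-Lipschitz map of $M$ fixing $0$. Let $T=\widehat f$.

Orient the edges, with the root edge going from $o_1(0)$ to $0$ and the dipoles going from $p$ to $q$. For an edge $e$ from $a$ to $a'$, put $u_e=(\delta(a)-\delta(a'))/\ell(e)$. Then $\|u_e\|\le1$ and $\|T^nu_e\|=S_n(e)$.

Since $d$ is a path metric, $\operatorname{Lip}(\varphi)=\sup_e|\langle\varphi,u_e\rangle|$ for $\varphi\in\operatorname{Lip}_0(M)$. So the operator $(c_e)\mapsto\sum c_eu_e$ from $\ell_1$ to $\mathcal F(M)$ has an isometric adjoint, and is onto. That is, every $w\in\mathcal F(M)$ can be written as
$$w=\sum_ec_eu_e,\qquad\sum_e|c_e|<\infty.\tag{14}$$

Let $\chi$ be $0$ at the base point and $1$ at all other vertices. It is 1-Lipschitz, and $\langle\chi,w\rangle$ is the coefficient of the root edge in (14). Put $H=\ker\chi$.

### 5.4. Every vector outside $H$ is recurrent

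Let $w\notin H$. After scaling, $\langle\chi,w\rangle=1$. Fix a representation (14), and let $\omega_k$ be the sum of $|c_e|$ over the special edges of stage $k$. Since $\sum\omega_k<\infty$, we have $k\omega_k\to0$ along some sequence of stages. In this subsection $k$ is large and tends to infinity along that sequence.

Fix $\eta>0$. Choose a finite set $\mathcal E$ of edges, containing the root edge, with $\sum_{e\notin\mathcal E}|c_e|<\eta$. Let $v$ be the part of the sum (14) over the edges that lie in $\mathcal E$ or are bridges of stage less than $k$. Then $\|w-v\|<\eta$. For large $k$, expanding the $u_e$ gives
$$v=\sum_{y\in F_k}v_y\delta(y),\qquad\sum_yv_y=1,$$
$$\sum_y|v_y|\le O(1)+2\sum_{j<k}\sqrt j\,\omega_j=o(\sqrt k).\tag{15}$$
The last estimate follows from dominated convergence.

Let $c_{i,r}$ be the coefficient of the dipole $(i,r)$ of stage $k$, and put
$$g_i=m\sum_{r<2b}c_{i,r}2^{-r/N}z^r.$$
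Then $\sum_i\|g_i\|_*\le m\omega_k$. For any pattern of stage $k$, with time $n$, Lemma 4(b) and (c) give
$$\|T^n(w-v)-\Delta\|\le10\eta+5k\omega_k,\tag{16}$$
where
$$\Delta=\frac1{m\varepsilon}\sum_{i\in I}\sum_{r<\tau_i}g_i[r]\,\big(\delta(p_i(n+r))-\delta(q_i(n+r))\big).$$
We shall choose the pattern so that
$$\|\Delta+T^nv-v\|=o(1).\tag{17}$$

**Case 1: at least $m/4$ indices satisfy $\sum_{r<b}|g_i[r]|<k^{-3}$.** Take a return pattern consisting of such indices. Each difference in $\Delta$ has norm at most $2k^2\varepsilon$, so $\|\Delta\|\le1/k$. By (11), $d(y,f^ny)\le\varepsilon_k\le k^{-3/2}$ for $y\in F_k$. With (15), this gives (17).

**Case 2: fewer than $m/4$ indices do.** For large $k$ we have $k\omega_k\le1/2$, so at most $m/2$ indices have $\|g_i\|_*>1/k$. Hence at least $m/4$ of the $g_i$ lie in $\mathcal G$. Take the cancelling pattern given by Lemma 2. We modify $\Delta$ in three steps.

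First, for each label $(n,y,s,\iota)$ that occurs, choose one vertex $a^\iota_{y,s}$ carrying it. Replace each vertex in $\Delta$ by the chosen vertex with the same label. Because of the ties, the error is at most $2k\omega_k$. The result is
$$\sum_{y,s}E_y[s]\,\big(\delta(a^0_{y,s})-\delta(a^1_{y,s})\big).$$
Here $E_y[s]=0$ when the corresponding labels do not occur.

Second, replace these vertices by their anchors. Because of the bridges and (9), the error is at most
$$2\sum_{y,s}\beta(s)|E_y[s]|\le2k^{-1/2}\sum_y|v_y|+2\rho/k=o(1).$$
The result is $\sum_{y,s}E_y[s]\big(\delta(f^sy)-\delta(f^{s+n}y)\big)$.

Third, replace $E_y$ by $v_yz^0$. By (9) and (12), the error is at most $5\rho/k$. The result is $v-T^nv$, so (17) holds.

In both cases, (16) and (17) give $\|T^nw-w\|\le11\eta+o(1)$, with $n\ge L_k\to\infty$. Since $\eta$ was arbitrary, $w\in R_T$.

### 5.5. An escaping vector

Put
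$$\mu=\sum_{k\ge2}k^{-5/4}\mu_k,\qquad\mu_k=\frac1{m_k\varepsilon_k}\sum_{i=1}^{m_k}\big(\delta(p_{k,i}(0))-\delta(q_{k,i}(0))\big).$$
Since $\|\mu_k\|\le1$, the series converges, and $\mu\in H$. We prove that
$$\|T^t\mu\|\ge k^{1/4}/20\qquad\text{for }2b_k\le t<D_k.\tag{18}$$
Because $D_k\ge2b_{k+1}$, this implies $\mu\in A_T$.

**Test functions.** Call a function on $V_k$ *good* if it changes by at most $\ell(e)$ along every edge $e$ with both ends in $V_k$.

Suppose $\varphi$ is good on $V_{k-1}$ and $|\varphi|\le\rho_k$. Its *canonical extension* to $V_k$ is defined as follows. Each labelled vertex of stage $k$ receives the value of $\varphi$ at its anchor. The translates of that vertex in time by multiples of $P_k$ receive the same value. All other vertices of stage $k$ receive $0$.

The extension is bounded by $\rho_k$, and it is good. Indeed, among the new edges it can change only along the edges from $o_k(t)$ to $o_1(t)$, and along the stems of labelled vertices and of their translates. All these edges have length $\rho_k$.

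Now suppose that $\varphi$ is good on $V_k$, that $|\varphi|\le\rho_k$, that $\varphi(o_1(0))=0$, and that on $V_{k-1}$ it depends only on time. Extend it canonically through all later stages, and set $\varphi(0)=0$. This defines an element of the unit ball of $\operatorname{Lip}_0(M)$.

Let $0\le t<D_k$. For $j<k$, the function $\varphi$ annihilates $T^t\mu_j$, because it depends only on time on $V_{k-1}$. For $j>k$ it also annihilates $T^t\mu_j$, because $t<L_j$. Therefore
$$\|T^t\mu\|\ge k^{-5/4}|\Phi(\varphi)|,\qquad\Phi(\varphi)=\frac1{m\varepsilon}\sum_{i=1}^m\big(\varphi(p_i(t))-\varphi(q_i(t))\big).\tag{19}$$

Fix $t$ with $2b\le t<D$.

**Case 1: $t$ is not among the first $b$ times of a cancelling window.** At least $m/4$ indices $i$ have $p_i(t)$ unlabelled and $h_i(t)\ge k^2\varepsilon$:

* outside the windows, all indices qualify;
* in the first $b$ times of a return window, the indices in $I$ qualify;
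* after the first $b$ times of any window, the indices outside $I$ qualify.

For these $i$, put $\varphi=k^2\varepsilon$ at the vertices $p_i(t')$ with $t'\equiv t\pmod P$. Put $\varphi=0$ elsewhere on $V_k$.

This function is good. The stems at these vertices are long enough. A dipole at time $t\ge2b$ has length at least $k^2\varepsilon$. No tie or bridge inside $V_k$ meets these vertices, and $\varphi$ is constant along invariant edges. Since $\Phi(\varphi)\ge k^2/4$, (19) gives (18).

**Case 2: $t=n+r$, where $n$ is the time of a cancelling pattern and $0\le r<b$.** Let $\zeta=z^r\xi$, with $\xi$ as in (8). We use two test functions.

Let $\varphi_1$ equal $\beta(s)\operatorname{sgn}\zeta[s]$ at every vertex with a label of the form $(n,y,s,0)$, and at its translates by multiples of $P$. Let $\varphi_1=0$ elsewhere on $V_k$. It changes only along stems of length $\rho$ and bridges of length $\beta(s)$, so it is good. Moreover,
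$$\Phi(\varphi_1)=\sum_s\beta(s)|\zeta[s]|.$$

For the second function, put
$$\psi(t')=\rho\,\min\big\{\tfrac14,\ \max\{0,\ \operatorname{dist}(t'/Q,\mathbb Z)-\tfrac18\}\big\}.$$
On $V_{k-1}$, let $\varphi_2$ be $\psi$ of the time. For $j<k$ we have $|\psi(t')-\psi(t'')|\le|t'-t''|_j$. This deals with the invariant edges. By (10), it also bounds the change along a special edge $e$ of stage $j<k$ by $\varepsilon_j\le\ell(e)$. So $\varphi_2$ is good on $V_{k-1}$. Extend it canonically to $V_k$.

The anchor of a label $(n,y,s,0)$ has time of absolute value at most $N+b\le Q/8$, so $\varphi_2=0$ there. The anchor of a label $(n,y,s,1)$ has time within $N+b+D_{k-1}\le Q/8$ of $Q/2$ modulo $Q$, so $\varphi_2=\rho/4$ there. Hence
$$\Phi(\varphi_2)=-\frac\rho4\sum_s\zeta[s].$$

By (8),
$$|\Phi(\varphi_1)|+4|\Phi(\varphi_2)|=\nu(\zeta)\ge k^{3/2}/4.$$
So one of the two functions has $|\Phi|\ge k^{3/2}/20$, and (19) gives (18).

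### 5.6. Conclusion

Let $e$ be any edge other than the root edge. If its ends lie in $V_k$ and have times $t,t'$, then their images under every $f^n$ are at distance at most $4\rho_k+|t-t'|_1$. So $u_e$ has a bounded orbit.

By (14), the linear span $Y$ of these $u_e$ is dense in $H$. Since $\mu\in H\cap A_T$, the set $\mu+Y$ is contained in $A_T$ and is dense in $H$.

By §5.4, $\mathcal F(M)\setminus H\subset R_T$. As $A_T$ and $R_T$ are disjoint, it follows that $\overline{A_T}=H$ and $\operatorname{int}R_T=\mathcal F(M)\setminus H$. This proves Theorem B. $\square$
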